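# Multi-step recovery and optimality of Muon for associative memories with Gaussian embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many associations the Muon optimizer stores in a fixed number of steps when it trains a $d\times d$ linear associative memory with Gaussian embeddings, cross-entropy loss, and item frequencies proportional to $i^{-\alpha}$. For a vocabulary whose size is a sufficiently large power of $d$, we first prove that $t$ steps recover the $c\kappa_t$ most frequent items, where $\kappa_t=d^{2-\gamma^t}(\log d)^{\gamma^t-1}$ and $\gamma=1-1/(2\alpha)$. We then prove that $\kappa_t$ is optimal up to a constant factor among all methods that use $t$ rounds of gradient and Hessian evaluations of polynomial precision. The two results identify (i) the order of the smallest loss attainable in $t$ rounds and (ii) the exact number of rounds needed to store the $d^{2-\varepsilon}$ most frequent items. Earlier guarantees for this model cover a single step of a smoothed update, or several steps with a thresholded surrogate in place of the gradient. Ours hold for the true gradient and the exact polar factor.

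## 1 Introduction

Optimizers that exploit the matrix structure of network weights have become serious competitors to coordinatewise methods for training language models. A prominent example is Muon [11], which replaces the gradient of a weight matrix by its polar factor. Convergence bounds for general smooth functions say little about what a network learns under this update, so it is useful to study tasks for which learning can be measured directly.

Linear associative memory is a standard task of this kind [5, 14]. A matrix is trained to map each of $N$ input embeddings to its own label. When the embeddings are orthogonal, Muon can be followed explicitly [13], but at most $d$ items can be stored. Random embeddings allow nearly $d^2$ items [2], and these items interfere with one another during training.

Kim, Nichani, Wu, Bietti and Lee [12] initiated the analysis of Muon for Gaussian embeddings and power law frequencies. They proved that one step of a smoothed version of Muon recovers $d^{1+1/(2\alpha)}$ items, up to logarithmic factors. Their work leaves three questions unresolved. They obtained the exponent $2-(1-\frac1{2\alpha})^t$ for $t$ steps only under a thresholded approximation to the gradient. They argued heuristically that the exact polar factor performs as well as its smoothed version. They also argued heuristically that Muon is the best one-step update.

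This paper answers all three questions affirmatively for large vocabularies, and extends the optimality statement to any fixed number of steps. Theorem 1 analyzes the true trajectory, and Theorem 2 gives the matching impossibility result. Section 4 derives the resulting scaling laws. Our results have the following features.

1. They concern the true cross-entropy gradient. The recovery guarantee covers full batches and fresh minibatches.
2. They cover both the exact polar factor and its smoothed version.
3. The upper and lower bounds agree up to constants, including the power of the logarithm.
4. The impossibility result allows arbitrary query points, parallel queries, Hessians, and unlimited computation.

The main difficulty is that each gradient depends on the embeddings through all previous iterates, while the polar factor is discontinuous. Leave-one-out arguments that compare two trajectories in norm are therefore hard to apply. We compare their distributions instead. The items that are about to be learned contribute to each gradient a Gaussian component that acts as fresh noise. This component hides the influence of any single item, whatever function of the gradient is used in the update.

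We do not treat momentum or a number of steps that grows with $d$. Remark 1 lists the other restrictions.

### 1.1 Notations

We write $[n]=\{1,\dots,n\}$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $s_1(G)\ge s_2(G)\ge\cdots$ are the singular values of $G$. All limits are taken as $d\to\infty$. An event holds with high probability if its probability tends to one. The positive constants $c,C$ may change from line to line and do not depend on $d$. The same applies to the constants in $\lesssim$, $\asymp$ and $O(\cdot)$.

## 2 Setup

We use the model of [12].

**Definition 1 (Gaussian associative memory).** Fix $\alpha>1$ and let $p_i=i^{-\alpha}/\sum_{j\le N}j^{-\alpha}$. Let $u_i,v_i$, $i\in[N]$, be independent $\mathcal N(0,I_d/d)$ vectors. For $x\in\mathbb R^d$, put
$$\pi_j(x)=\frac{e^{u_j^\top x}}{\sum_{k\le N}e^{u_k^\top x}},\qquad m(x)=\sum_{j\le N}\pi_j(x)u_j .$$
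The loss of $W\in\mathbb R^{d\times d}$ is $\mathcal L(W)=-\sum_i p_i\log\pi_i(Wv_i)$. We say that $W$ *recovers* item $i$ if $u_i^\top Wv_i>u_j^\top Wv_i$ for every $j\ne i$.

At step $t$, let $q_{t,i}$ be the frequency of item $i$ in a fresh sample of size $B$ from $p$. The case $B=\infty$ means $q_{t,i}=p_i$. The negative gradient is
$$G_t(W)=\sum_{i\le N}q_{t,i}\bigl(u_i-m(Wv_i)\bigr)v_i^\top+\tau\Xi_t. \tag{2.1}$$
Here the $\Xi_t$ are independent matrices with i.i.d. standard normal entries. They model finite precision, and $\tau=0$ gives the exact gradient. Muon is the recursion
$$W_0=0,\qquad W_{t+1}=W_t+\eta_t\,h_{\lambda_t}\bigl(G_t(W_t)\bigr),\qquad h_\lambda(G)=G(G^\top G+\lambda^2I)^{-1/2}. \tag{2.2}$$
Thus $h_0$ is the polar factor, with a pseudoinverse when $G$ is singular.

Let $\rho=\min\{1/4,(\alpha-1)/10\}$. Throughout the paper we assume that, for some fixed $\nu$,
$$d^{(4\alpha+15)/\rho}\le N\le d^{\nu}. \tag{2.3}$$
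Write $\ell=\log N$, $D=d^2/\ell$, $M=\lfloor N^{1/10}\rfloor$ and $\gamma=1-1/(2\alpha)$. Note that $M\ge d^7$. Our results are expressed through
$$\kappa_t=d^{2-\gamma^t}\ell^{\gamma^t-1},\qquad\text{equivalently}\qquad \kappa_0=d,\quad \kappa_{t+1}^{2\alpha}=D\kappa_t^{2\alpha-1}. \tag{2.4}$$

## 3 Main results

We start with the recovery guarantee.

**Theorem 1 (Recovery along the Muon trajectory).** *Fix $T\ge1$. There are constants $\theta,c>0$, depending only on $\alpha,\nu,T$, with the following property. Suppose that, for $0\le t<T$,*
$$\eta_t=\theta^{t+1}\sqrt{d\ell},\qquad 0\le\lambda_t\le c\,d^{-1/2}\kappa_t^{1/2-\alpha},\qquad 0\le\tau\le d^{-2\alpha},\qquad \kappa_{T-1}^\alpha\ell^2\le B\le\infty .$$
*Then, with high probability, for every $1\le t\le T$ the matrix $W_t$ recovers all items*
$$i\le\min\bigl\{c\kappa_t,\ (B/\ell^2)^{1/\alpha}\bigr\}.$$
*If $B=\infty$, then also $\mathcal L(W_T)\lesssim\kappa_T^{1-\alpha}\ell$ with high probability.*

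The choice $\lambda_t=\tau=0$ is exact Muon with exact gradients. In that case the step size is the only tuning parameter.

### 3.1 Optimality among first and second order methods

A method that is given all the embeddings has nothing to learn. We therefore compare Muon with methods that access the label embeddings only through derivatives of the loss.

**Definition 2 ($T$-round method).** A *$T$-round method with precision $\tau$* is a randomized procedure that knows $p$ and $v_1,\dots,v_N$. In each round it chooses at most $N^{\rho/4}$ matrices, based on the earlier answers. For each chosen $W$ it receives $\nabla\mathcal L(W)$ and $\nabla^2\mathcal L(W)$, with independent $\mathcal N(0,\tau^2)$ noise added to each entry. After $T$ rounds it outputs a matrix $\widehat W$.

**Theorem 2 (Limits of $T$-round methods).** *Fix $T\ge1$. There is a constant $C=C(\alpha,T)$ such that the following holds for every $T$-round method with $\tau\ge N^{-\rho/2}$. With high probability, $\widehat W$ recovers no item $i$ with $C\kappa_T<i\le M$, and*
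$$\mathcal L(\widehat W)\gtrsim\kappa_T^{1-\alpha}\ell .$$
*The same conclusion, with $T=1$, holds whenever $\widehat W$ is a function of the exact gradient $\nabla\mathcal L(0)$.*

By (2.3), $N^{-\rho/2}\le d^{-2\alpha}$. For $\tau$ between these two values, full batch Muon is a $T$-round method to which both theorems apply. It attains the optimal order with one gradient per round, without Hessians and without knowledge of the $v_i$.

**Remark 1 (Scope of the assumptions).** The one-step theorem of [12] assumes $N\gtrsim d^{2\alpha+2}$. Condition (2.3) requires a larger power, which does not depend on $T$ and which we have not optimized. Our step sizes decrease geometrically, and we make no claim about a constant step size. We also do not know whether Theorem 2 holds for exact gradients when $T\ge2$.

### 3.2 Related works

The closest work is [12], to which the exponents $2-\gamma^t$ are due. Its one-step theorem shows that $h_\lambda(G_0(0))$, for a tuned $\lambda>0$ and $B=\infty$, recovers the items up to order
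$$d^{1+1/(2\alpha)}(\log d)^{-2-5/\alpha}.$$
Theorem 1 gives order $d^{1+1/(2\alpha)}(\log d)^{-1/(2\alpha)}$ and permits $\lambda=0$. By Theorem 2, no function of the gradient does better. The multi-step theorems of [12] concern a thresholded update, and we know of no earlier multi-step recovery guarantee for (2.2) in this model. It is also shown in [12] that one Newton step has the same recovery rate as one Muon step, up to logarithmic factors. Theorem 2 shows that, at polynomial precision, no use of Hessians improves on Muon by more than a constant factor in any fixed number of rounds.

Analyses of Muon for associative memories with orthogonal embeddings include [6, 13]. For Gaussian embeddings, [2] proves that the threshold for storing all of $n$ associations is $d^2=2n\log n$; see also [10]. That result concerns the existence of a suitable matrix. The sequence $\kappa_t$ increases to $d^2/\log N$, which has the order of this capacity, and so it describes how quickly training can approach the capacity.

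Our proofs draw on several known ideas. Leave-one-out analysis is standard for entrywise bounds [1], and [12] bounds the one-step signal by removing a rank one term and adding it back. That randomness in the data can replace added noise is the principle of noiseless privacy [3]. The use of likelihood ratios to control adaptive dependence comes from differential privacy and adaptive data analysis [4, 8]. Here we show that the training dynamics generate the required noise themselves, at the scale of the bulk singular values of each gradient.

## 4 Implications for scaling laws

The two theorems combine to give the optimal loss and the optimal number of rounds.

**Corollary 1 (Optimal loss and round complexity).** *Let $B=\infty$ and $N^{-\rho/2}\le\tau\le d^{-2\alpha}$.*

1. *For fixed $T$, the smallest loss that a $T$-round method attains with high probability has order*
$$d^{-(\alpha-1)(2-\gamma^T)}(\log d)^{1+(\alpha-1)(1-\gamma^T)},$$
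*and Muon attains this order.*
2. *Fix $0<\varepsilon\le\gamma$ and let $T_\varepsilon=\min\{T:\gamma^T<\varepsilon\}$. With high probability, Muon recovers all items $i\le d^{2-\varepsilon}$ in $T_\varepsilon$ steps. Any method with fewer rounds does so with probability $o(1)$.*

*Proof.* The first claim follows by substituting (2.4) into the loss bounds of Theorems 1 and 2. For the second, $\kappa_T/d^{2-\varepsilon}$ tends to infinity if $\gamma^T<\varepsilon$ and to zero otherwise. ∎

## References

[1] E. Abbe, J. Fan, K. Wang, and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Annals of Statistics*, 48:1452–1474, 2020.

[2] N. Barnfield, J. Kim, E. Nichani, J. D. Lee, and Y. M. Lu. Sharp capacity thresholds in linear associative memory: from top-1 retrieval to tail-average learning. arXiv:2605.05189, 2026.

[3] R. Bhaskar, A. Bhowmick, V. Goyal, S. Laxman, and A. Thakurta. Noiseless database privacy. In *ASIACRYPT*, 2011.

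[4] M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. In *Theory of Cryptography*, 2016.

[5] V. Cabannes, E. Dohmatob, and A. Bietti. Scaling laws for associative memories. In *ICLR*, 2024.

[6] X. Chen, B. Li, L. Wang, and P. Lu. When and how does Muon precondition? The role of structured gradient noise. arXiv:2610.31728, 2026.

[7] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, volume I, 2001.

[8] C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth. Preserving statistical validity in adaptive data analysis. In *STOC*, 2015.

[9] L. C. Evans and R. F. Gariepy. *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.

[10] A. Giorlandino, S. Goldt, and A. Maillard. Factual recall in linear associative memories: sharp asymptotics and mechanistic insights. arXiv:2605.10795, 2026.

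[11] K. Jordan et al. Muon: an optimizer for hidden layers in neural networks. Blog post, 2024.

[12] J. Kim, E. Nichani, D. Wu, A. Bietti, and J. D. Lee. Sharp capacity scaling of spectral optimizers in learning associative memory. arXiv:2603.26554, 2026.

[13] B. Li, K. Wang, H. Zhong, P. Lu, and L. Wang. Muon in associative memory learning: training dynamics and scaling laws. arXiv:2602.05725, 2026.

[14] E. Nichani, J. D. Lee, and A. Bietti. Understanding factual recall in transformers via associative memories. In *ICLR*, 2025.

[15] T. Tao and V. Vu. Random matrices: universality of ESDs and the circular law. With an appendix by M. Krishnapur. *Annals of Probability*, 38:2023–2065, 2010.

## A Proofs of stated results

We use standard Gaussian, chi-square and binomial tail bounds without comment. In particular, with high probability all $u_i$ and $v_i$ have norm at most 2, and $\|\Xi_t\|_F\le2d$. We also use [7, Theorem II.13]: if $X$ is a $d\times k$ matrix with $k\ge d$ and i.i.d. $\mathcal N(0,1/d)$ entries, then with probability at least $1-2e^{-y^2/2}$,
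$$\sqrt k-\sqrt d-y\le\sqrt d\,s_d(X)\le\sqrt d\,s_1(X)\le\sqrt k+\sqrt d+y. \tag{A.1}$$

### A.1 Proof of Theorem 1

We analyze a decoupled recursion, show that its gradients are extremely close to the true ones, and then transfer the conclusions by a change of variables.

Let $c_0=c_0(\alpha,T)>0$ be the constant fixed in (A.5) below. Let $c_1\le1\le C_1$ be the absolute constants of Lemma 1, and put $\epsilon=1/(100C_1)$. For a constant $\theta\le1/2$ to be chosen later, define
$$K_0=4d,\qquad \sigma_t=c_0K_t^{1/2-\alpha}d^{-1/2},\qquad K_{t+1}=\Bigl\lceil\Bigl(\frac{\eta_t}{\epsilon\ell\sigma_t}\Bigr)^{1/\alpha}\Bigr\rceil. \tag{A.2}$$
By (2.4), $K_t\asymp\kappa_t$. Hence $K_T=o(D)$ and $K_t/K_{t-1}=d^{\gamma^{t-1}/(2\alpha)+o(1)}$. We take the constant $c$ of the theorem small enough that $\lambda_t\le\sigma_t$. Since $\|h_\lambda(G)\|\le1$, every iterate considered below has spectral norm at most $2\theta\sqrt{d\ell}$.

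Let $K_*=(B/\ell^{3/2})^{1/\alpha}$, so that $K_*/K_{T-1}\to\infty$. With high probability, for all $t<T$,
$$\begin{gathered}\tfrac12p_i\le q_{t,i}\le2p_i\quad(i\le K_*),\qquad q_{t,i}\le2K_*^{-\alpha}\quad(i>K_*),\\ \sum_{i>K_t}q_{t,i}\le\frac{2K_t^{1-\alpha}}{\alpha-1},\qquad\sum_{i>M}q_{t,i}\le dN^{-\rho}.\end{gathered}\tag{A.3}$$
The last bound follows from Markov's inequality and the others from Chernoff's inequality. We condition on batches that satisfy (A.3).

#### The decoupled recursion

For $0\le r<T$, call $\mathcal M_r=\{K_r+1,\dots,2K_r\}$ the $r$-th *mask*. The masks are disjoint, and we denote their union by $\mathcal M$. For $i\le M$, put
$$w_i(W)=\Bigl(1+N^{-1}\exp\bigl(u_i^\top Wv_i-\|Wv_i\|^2/(2d)\bigr)\Bigr)^{-1}.$$
This quantity will approximate $1-\pi_i(Wv_i)$. Set $w_{t,i}(W)=w_i(W)$ for $i\notin\mathcal M$, and $w_{t,i}(W)=\mathbf 1\{t\le r\}$ for $i\in\mathcal M_r$. Define
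$$\bar G_t(W)=\sum_{i\le M}q_{t,i}\,w_{t,i}(W)\,(u_i-Wv_i/d)\,v_i^\top+\tau\Xi_t. \tag{A.4}$$
Let $\bar W_t$ follow (2.2) with $\bar G_t$ in place of $G_t$. We abbreviate $\bar G_t=\bar G_t(\bar W_t)$, $w_{t,i}=w_{t,i}(\bar W_t)$ and $Q_t=h_{\lambda_t}(\bar G_t)$.

Fix $J\subset[M]$ with $|J|\le2$. The vectors $u_k$ with $k\in\mathcal M\setminus J$ enter this recursion only through
$$\Gamma^J_t=\sum_{r\ge t}\ \sum_{k\in\mathcal M_r\setminus J}q_{t,k}u_kv_k^\top,\qquad 0\le t<T.$$
Given the $v_k$, the rows of the $d\times Td$ matrix $\Gamma^J=(\Gamma^J_0,\dots,\Gamma^J_{T-1})$ are independent $\mathcal N(0,\Sigma^J/d)$ vectors. For $x=(x_0,\dots,x_{T-1})$,
$$x^\top\Sigma^Jx=\sum_{r<T}\ \sum_{k\in\mathcal M_r\setminus J}\Bigl(\sum_{t\le r}q_{t,k}v_k^\top x_t\Bigr)^2 .$$
Write $\varsigma_r=K_r^{1/2-\alpha}d^{-1/2}$. By (A.1) and (A.3), with probability at least $1-e^{-cd}$ we have, for all $x$ and $r$,
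$$(x^\top\Sigma^Jx)^{1/2}\ge\varsigma_r\Bigl(c\|x_r\|-C\sum_{t<r}\|x_t\|\Bigr),$$
where $c,C$ depend only on $\alpha$. Choose $r$ to maximize $\varsigma_r\|x_r\|$. Since $\varsigma_r/\varsigma_t\to0$ for $t<r$, the right side is $(c-o(1))\max_r\varsigma_r\|x_r\|$. Therefore, for a suitable $c_0(\alpha,T)$,
$$\Sigma^J\succeq\operatorname{diag}(\sigma_0^2I_d,\dots,\sigma_{T-1}^2I_d). \tag{A.5}$$
Thus the masks supply independent Gaussian noise of scale $\sigma_t$ at each step $t$.

We measure the contribution of item $i$ relative to this noise by
$$\beta_{t,i}=\frac{q_{t,i}w_{t,i}}{\sigma_t},\qquad b_{t,i}=\min\{\beta_{t,i},1\},\qquad\delta_{t,i}=\sqrt{\ell/d}+\sum_{r<t}b_{r,i}.$$
The following lemma is proved in Section A.2.

**Lemma 1.** *There are absolute constants $0<c_1\le1\le C_1$ such that, for any fixed $H_0,\dots,H_{T-1}\ge1$, the following holds with high probability. Let $t<T$, and let $i,j\le M$ be distinct. Suppose that*
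$$s_{\lceil d/4\rceil}(\bar G_t)\le H_t\sigma_t,\qquad\text{and either }t=0\text{ or }\beta_{t,i}\le1/10. \tag{A.6}$$
*Then*
$$\frac{c_1b_{t,i}}{H_t}-C_1\delta_{t,i}\le u_i^\top Q_tv_i\le C_1(b_{t,i}+\delta_{t,i}),\qquad|u_j^\top Q_tv_i|\le C_1\delta_{t,i}+o(1)\,b_{t,i},$$
*where the $o(1)$ term is uniform in $t,i,j$.*

We now fix the remaining constants. Let $C_2\ge1$ be sufficiently large in terms of $\alpha$ and $T$. Put $H_0=C_2$ and, for $1\le t\le T$,
$$a_t=H_{t-1}/c_1,\qquad A_t=56a_t/\epsilon,\qquad H_t=C_2A_t.$$
These sequences are increasing and do not depend on $\theta$. Choose $\theta$ so that
$$\omega:=30C_1a_T\theta\le\min\Bigl\{\frac1{100},\frac{\gamma^T}{5\alpha\nu}\Bigr\}.$$
For $1\le t\le T$ we then have
$$N^\omega\sqrt{K_{t-1}/K_t}\to0,\qquad\|\bar W_tv_i\|^2/(2d)\le8\theta^2\ell\le\omega\ell/10. \tag{A.7}$$

We prove by induction that (A.6) holds for all $t<T$ and $i\le M$. For $t=0$, the items $i\le d/8$ contribute a matrix of rank at most $d/8$. By (A.3) and Lemma 2 with $K=d$, the rest of $\bar G_0$ has Frobenius norm $O(d^{1/2-\alpha})$. Hence $s_{\lceil d/4\rceil}(\bar G_0)=O(d^{-\alpha})$, which is at most $H_0\sigma_0$ when $C_2$ is large.

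In the next three steps we fix $1\le t\le T$ and assume (A.6) at all times before $t$.

#### Bounding the logits

Let $f_t(j,i)=u_j^\top\bar W_tv_i$, and put
$$S_{t,i}=\sum_{r<t}\eta_rb_{r,i},\qquad E_{t,i}=3C_1\theta(\ell+S_{t,i})\le\frac{\omega(\ell+S_{t,i})}{10a_t}.$$
The geometric decay of the step sizes gives $\sum_{r<t}\eta_r\delta_{r,i}\le2\theta(\ell+S_{t,i})$. Lemma 1 therefore yields, for distinct $i,j\le M$,
$$\begin{gathered}S_{t,i}/a_t-E_{t,i}\le f_t(i,i)\le C_1S_{t,i}+E_{t,i},\\ f_t(i,i)\ge f_{t-1}(i,i)-E_{t,i},\qquad|f_t(j,i)|\le E_{t,i}.\end{gathered}\tag{A.8}$$
In particular,
$$f_t(i,i)\ge\frac{S_{t,i}}{2a_t}-\omega\ell,\qquad|f_t(j,i)|\le\omega\max\{\ell,f_t(i,i)\}. \tag{A.9}$$

Suppose that $t<T$ and $i>K_t$. Then $q_{r,i}\le2K_t^{-\alpha}$ for all $r$, so (A.2) gives $S_{t,i}\le2\epsilon\ell\sum_{r<t}(K_{r+1}/K_t)^\alpha\le3\epsilon\ell$. Hence
$$f_t(i,i)\le\ell/20\quad\text{and}\quad w_{t,i}\ge1/2\qquad(t<T,\ i>K_t). \tag{A.10}$$
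These two bounds are immediate for $t=0$.

#### Bounding the weights

Let $i\le K_t$. There are two cases.

*Case 1: $S_{t,i}\ge6a_t\ell$.* By (A.7) and (A.9), $f_t(i,i)\ge2\ell$ and $w_i(\bar W_t)\le1/N$. Every masked item $i\le K_t$ falls in this case. Indeed, such an item lies in $\mathcal M_r$ for some $r<t$, and then $\eta_rb_{r,i}\gtrsim\ell\sqrt{D/K_r}$, where $D/K_r\to\infty$.

*Case 2: $S_{t,i}<6a_t\ell$.* Now $i\notin\mathcal M$ and $\eta_{t-1}b_{t-1,i}<6a_t\ell$. This forces $b_{t-1,i}<1$, and (A.2) gives
$$q_{t-1,i}w_{t-1,i}\le7a_t\epsilon^{-1}K_t^{-\alpha}. \tag{A.11}$$
Also $E_{t,i}\le0.7\,\omega\ell$. By (A.7) and (A.8), it follows that $w_{t,i}\le N^\omega w_{t-1,i}$.

We draw two conclusions. First, let $i\le\min\{c'K_t,K_*\}$ for a small constant $c'$. In Case 2, (A.3) and (A.11) imply $w_{t-1,i}<1/2$, so $f_{t-1}(i,i)>\ell$. In both cases, therefore,
$$f_t(i,i)\ge\ell/2\qquad\text{for all }i\le\min\{c'K_t,K_*\}. \tag{A.12}$$

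Second, suppose that $t<T$ or $B=\infty$. Then $q_{t,i}\le4q_{t-1,i}$ for $i\le K_t$. By (A.10), $w_{t-1,i}\ge1/2$ for $i>K_{t-1}$. Since $1/N\le K_t^{-\alpha}$, the two cases give
$$q_{t,i}w_{t,i}\le\begin{cases}A_tN^\omega K_t^{-\alpha},&i\le K_{t-1},\\ A_tK_t^{-\alpha},&K_{t-1}<i\le K_t.\end{cases}\tag{A.13}$$

#### Bounding $\|\bar G_t\|_F$

Let $t<T$. Apply Lemma 2 with $K=K_{t-1}$ to the items $i\le K_{t-1}$, and with $K=K_t$ to the other items. As deterministic bounds on the coefficients, use (A.13) for $i\le K_t$ and $q_{t,i}$ for $i>K_t$. By (A.3) and (A.7),
$$\|\bar G_t\|_F\le CA_tK_t^{-\alpha}\bigl(N^\omega\sqrt{K_{t-1}}+\sqrt{K_t}\bigr)+2\tau d\le C'A_tK_t^{1/2-\alpha},$$
where $C'$ depends only on $\alpha$. Thus $s_{\lceil d/4\rceil}(\bar G_t)\le2\|\bar G_t\|_F/\sqrt d\le H_t\sigma_t$. Moreover,
$$\max_i\beta_{t,i}\lesssim N^\omega\sqrt{d/K_t}\to0 .$$
This completes the induction.

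#### Comparing the two gradients

Fix $t\le T$ and $i\le M$. Put $x=\bar W_tv_i$ and $R=Ne^{\|x\|^2/(2d)}$. The vector $x$ is independent of $(u_j)_{j>M}$. For $u\sim\mathcal N(0,I/d)$, conditionally on $x$,
$$\mathbb E\,e^{u^\top x}=R/N,\qquad\mathbb E\,ue^{u^\top x}=(R/N)\,x/d,\qquad\mathbb E(1+\|u\|^2)e^{2u^\top x}\le3N^{\omega}(R/N)^2,$$
where the last bound uses (A.7). Chebyshev's inequality and a union bound over the $(T+1)M$ pairs $(t,i)$ show that, with high probability,
$$\sum_{j>M}e^{u_j^\top x}=R\bigl(1+O(N^{-1/4})\bigr),\qquad\sum_{j>M}u_je^{u_j^\top x}=R\bigl(x/d+O(N^{-1/4})\bigr). \tag{A.14}$$
With high probability we also have, for all these pairs,
$$\max_{j>M}u_j^\top x\le2\|x\|\sqrt{\ell/d}\le8\theta\ell. \tag{A.15}$$
By (A.9), the labels $j\le M$ other than $i$ satisfy $\sum_je^{u_j^\top x}\le N^{-1/2}(R+e^{u_i^\top x})$. Consequently,
$$\pi_i(x)=\bigl(1-w_i(\bar W_t)\bigr)\bigl(1+O(N^{-1/4})\bigr),\qquad u_i-m(x)=w_i(\bar W_t)(u_i-x/d)+O(N^{-1/4}). \tag{A.16}$$

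For $t<T$ and $i\in\mathcal M_r$, we have $|w_i(\bar W_t)-w_{t,i}|\le N^{-1/2}$. This follows from (A.10) if $r\ge t$, and from Case 1 if $r<t$. Together with (2.3) and (A.3), we obtain
$$\|G_t(\bar W_t)-\bar G_t(\bar W_t)\|_F\lesssim dN^{-\rho}\le d^{-4\alpha-14}\qquad(t<T). \tag{A.17}$$

The decoupled iterates satisfy the conclusions of Theorem 1. Recovery follows from (A.9), (A.12) and (A.15). For the loss, let $B=\infty$ and write $w_i=w_i(\bar W_T)$. By (A.7) and (A.9), $-\log(1-w_i)\le2\ell$, and hence $-\log(1-w_i)\le4\ell w_i$. By (A.13), (A.7) and Case 1, $\sum_{i\le M}p_iw_i\lesssim K_T^{1-\alpha}$. Each item $i>M$ has loss $O(\sqrt{d\ell})$, and these items have total frequency $O(N^{-\rho})$. Thus (A.16) gives $\mathcal L(\bar W_T)\lesssim\kappa_T^{1-\alpha}\ell$.

We record one further property. Hold the matrices $\bar W_t$ fixed and move each $u_k$, $k\in\mathcal M$, by at most $d^{-3/2}$. Every logit then changes by $o(1)$, and (A.14) and (A.15) are unaffected. So (A.17), the recovery statement and the loss bound all remain valid after such a move.

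#### Wrapping up

Condition on the $v_i$, the $\Xi_t$, and the $u_j$ with $j\notin\mathcal M$. By (A.5), $\Gamma^\emptyset$ is a surjective linear function of the standard Gaussian vector $\sqrt d\,(u_k)_{k\in\mathcal M}$. Condition also on the component of this vector in the kernel. Let $z\in\mathbb R^{Td^2}$ be orthonormal coordinates for the remaining component, and let $\varphi$ be their standard Gaussian density. Then $\Gamma^\emptyset=\Lambda z$ for an invertible linear map $\Lambda$ with
$$\|\Lambda^{-1}\|\le\sqrt d/\sigma_{T-1}\lesssim d^{2\alpha}.$$

For a sequence of matrices $y=(y_0,\dots,y_{T-1})$, put $W^y_t=\sum_{r<t}\eta_rh_{\lambda_r}(y_r)$. Define
$$\Psi^y(z)=\bigl(G_t(W^y_t)\bigr)_{t<T},\qquad\bar\Psi^y(z)=\bigl(\bar G_t(W^y_t)\bigr)_{t<T}=\Lambda z+g(y).$$
The $t$-th component of each map depends on $y$ only through $y_0,\dots,y_{t-1}$. The gradient sequence of the true recursion is thus the unique solution $y(z)$ of $y=\Psi^y(z)$.

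Likewise, the decoupled recursion has gradient sequence $y$ exactly when $z=\bar z(y):=\Lambda^{-1}(y-g(y))$. The triangular map $y\mapsto y-g(y)$ preserves Lebesgue measure. The decoupled gradient sequence therefore has density $\varphi(\bar z(y))/|\det\Lambda|$.

Call $y$ *good* if each $y_t$ is invertible, $\|\bar z(y)\|\le d^2$, and all the high probability events above occur when $z=\bar z(y)$. The decoupled gradient sequence is good with high probability.

Fix a good $y$. By (A.17) and the property just recorded, $\|\Psi^y-\bar\Psi^y\|\lesssim d^{-4\alpha-14}$ on the ball of radius $1/d$ about $\bar z(y)$. Along a unit direction in $z$, every logit is affine with slope at most $2\sqrt\ell$. The second directional derivatives of $\Psi^y$ are therefore $O(\ell)$ on this ball. Taking finite differences with step $d^{-2\alpha-7}$ gives
$$\|\mathrm D\Psi^y-\Lambda\|\lesssim\ell d^{-2\alpha-7}$$
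on the ball of radius $1/(2d)$, where $\mathrm D$ denotes the Jacobian in $z$.

On this smaller ball, $\Lambda^{-1}(\Psi^y-\bar\Psi^y)$ and its Jacobian have norm at most $d^{-5}$. The map $z\mapsto\bar z(y)-\Lambda^{-1}(\Psi^y-\bar\Psi^y)(z)$ is thus a contraction of the ball. Its fixed point $z^*$ satisfies
$$\Psi^y(z^*)=y,\qquad\|z^*-\bar z(y)\|\le d^{-5},\qquad\frac{\varphi(z^*)}{|\det\mathrm D\Psi^y(z^*)|}=(1+o(1))\frac{\varphi(\bar z(y))}{|\det\Lambda|}. \tag{A.18}$$
When $z=z^*$, the true iterates are exactly the matrices $W^y_t$. Hence $z^*$ belongs to the set $\mathcal S$ on which the conclusions of the theorem hold.

The map $z\mapsto y(z)$ is smooth on the open set $\mathcal O$ where all $y_t(z)$ are invertible. Differentiate the identity $y=\Psi^y(z)$. The derivative of the right side with respect to $y$ is strictly block triangular, so $\det\mathrm Dy(z)=\det\mathrm D\Psi^y(z)$ at $y=y(z)$. The area formula [9] states that, for measurable $\psi\ge0$,
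$$\int_{\mathcal O}\psi(z)\,|\det\mathrm Dy(z)|\,dz=\int\sum_{z\in\mathcal O:\,y(z)=y}\psi(z)\,dy .$$
Take $\psi=\mathbf 1_{\mathcal S}\,\varphi/|\det\mathrm Dy|$ where the determinant is nonzero, and $\psi=0$ elsewhere. By (A.18),
$$\mathbb P(z\in\mathcal S)\ge(1-o(1))\int_{y\text{ good}}\frac{\varphi(\bar z(y))}{|\det\Lambda|}\,dy .$$
The integral is the conditional probability that the decoupled gradient sequence is good. Averaging over the conditioning proves Theorem 1. ∎

### A.2 Proof of Lemma 1

Fix $t,i,j$, and write $J=\{i,j\}$, $u=u_i$ and $v=v_i$. On the event (A.5), we may realize $\Gamma^J_r$ as $\sigma_rZ_r+\Gamma_r'$. Here the $Z_r$ have i.i.d. $\mathcal N(0,1/d)$ entries, and $\Gamma'$ is an independent Gaussian matrix that accounts for the remaining covariance. This leaves the joint law of the decoupled trajectory and $(u,v,u_j)$ unchanged.

Condition on $\Gamma'$, the $\Xi_r$, the $v_k$ with $k\ne i$, the $u_k$ with $k\notin\mathcal M\cup\{i\}$, and $u_j$. We may assume $\|u_j\|\le2$. The variables $u,v,Z_0,\dots,Z_t$ remain independent. By (A.4),
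$$\bar G_r=\sigma_r\bigl(F_r(\bar W_r)+Y_r\bigr),\qquad Y_r=Z_r+\beta_{r,i}\,(u-\bar W_rv/d)\,v^\top,$$
where each $F_r$ is now a fixed function. Thus $\bar W_r$ is a function of $Y_0,\dots,Y_{r-1}$, and $\beta_{r,i}$ is a function of these matrices and $(u,v)$.

If $t=0$, then $\bar W_0=0$ and $\beta_{0,i}$ is deterministic. Apply Lemma 4 with $e=u_j$, $\lambda=\lambda_0/\sigma_0$ and $x=\sqrt{\ell/d}$. Part (iv) gives the bound on $u_j^\top Q_0v$ when $\beta_{0,i}>1/10$, since $\|\bar G_0\|/\sigma_0=O(d^\alpha)$. A union bound over $(i,j)$ completes this case.

Let $t\ge1$. Take $\beta\in[0,1/10]$ to be a multiple of $d^{-1/2}$, and $\delta\in(0,1)$ to be a multiple of $\sqrt{\ell/d}$. Define
$$\Omega=\bigl\{\|u\|\le2,\ \|v\|\le2,\ |\beta_{t,i}-\beta|\le d^{-1/2},\ \delta_{t,i}\le\delta\bigr\}.$$
Let $\mathbb P$ be the law of $(u,v,Y_0,\dots,Y_t)$. Let $\mathbb P_\beta$ be the law obtained by taking instead
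$$Y_r=Z_r\quad(r<t),\qquad Y_t=Z_t+\beta uv^\top .$$
Under $\mathbb P_\beta$, item $i$ is left out of all the earlier steps. The conditional means of $Y_r$ under the two laws differ by
$$\Delta_r=\beta_{r,i}(u-\bar W_rv/d)v^\top-\mathbf 1\{r=t\}\,\beta uv^\top .$$
On $\Omega$, we have $\beta_{r,i}=b_{r,i}$ for $r<t$ and $\|\bar W_rv/d\|\le2\sqrt{\ell/d}$. Hence $\sum_{r\le t}\|\Delta_r\|_F^2\le C\delta^2$ for an absolute constant $C$.

In terms of the variables $Z_r$ that define $\mathbb P_\beta$, put
$$L_s=\exp\Bigl(sd\sum_{r\le t}\langle\Delta_r,Z_r\rangle-\frac{s^2d}2\sum_{r\le t}\|\Delta_r\|_F^2\Bigr).$$
Then $d\mathbb P/d\mathbb P_\beta=L_1$. Since $\Delta_r$ depends only on $u,v,Z_0,\dots,Z_{r-1}$, successive conditioning gives $\mathbb E_\beta L_2=1$. On $\Omega$ we have $L_1^2\le e^{Cd\delta^2}L_2$. By the Cauchy–Schwarz inequality, every event $\mathcal B$ satisfies
$$\mathbb P(\mathcal B\cap\Omega)\le e^{Cd\delta^2/2}\,\mathbb P_\beta(\mathcal B)^{1/2}. \tag{A.19}$$

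Under $\mathbb P_\beta$, condition on $Y_0,\dots,Y_{t-1}$. Then $\bar G_t/\sigma_t$ has the form required by Lemma 4. Take $e=u_j$, $\lambda=\lambda_t/\sigma_t$, $H=H_t$ and $x=C_3\delta$, where $C_3$ is a large absolute constant. Let $\mathcal B$ be the event that one of parts (i)–(iii) fails. If $C_3\delta\le c_*$, then (A.19) gives
$$\mathbb P(\mathcal B\cap\Omega)\lesssim e^{-d\delta^2}\le1/N .$$
There are $O(M^2d)$ choices of $(t,i,j,\beta,\delta)$, so with high probability none of these events occurs.

Now round $\beta_{t,i}$ down and $\delta_{t,i}$ up to their grids, so that $\delta\le2\delta_{t,i}$. If $C_3\delta\le c_*$, the stated bounds follow from parts (i)–(iii). Otherwise $\delta_{t,i}$ exceeds an absolute constant. The bounds then hold for large $C_1$, because $|u_i^\top Q_tv|$ and $|u_j^\top Q_tv|$ are at most 4. ∎

### A.3 Proof of Theorem 2

We simulate the method from a limited amount of information, which we enlarge after each round.

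Let $k_0=0$ and $k_t=\lceil R_t\kappa_t\rceil$ for $1\le t\le T$, with constants $R_t$ chosen below. Put $P=\sum_{i\le M}p_iu_iv_i^\top$. Let $\mathcal F_0$ be generated by all the $v_i$, the $u_j$ with $j>M$, the oracle noise, and the internal randomness of the method. For $t\ge1$, let $\mathcal F_t$ be generated by $\mathcal F_0$, $P$, and the $u_j$ with $j\le k_{t-1}$. Call label $j$ *hidden at time $t$* if $k_t<j\le M$.

#### Bounding the scores of hidden labels

Let $t\ge1$. Let $X$ have rows $p_iv_i^\top$ and let $U$ have columns $u_i$, for $k_{t-1}<i\le M$. The only information about $U$ in $\mathcal F_t$ is the product $UX$. If $\Pi$ is the projection onto the column space of $X$, then
$$u_j=U\Pi e_j+U(I-\Pi)e_j .$$
The first term is $\mathcal F_t$-measurable, and with high probability its norm is at most $2\Pi_{jj}^{1/2}$ for all $j$. Given $\mathcal F_t$, the second term is a centered Gaussian vector with covariance at most $I/d$.

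Let $k=\max\{k_{t-1},4d\}$. Applying (A.1) to the rows $k<i\le2k$ gives $X^\top X\succeq c\,k^{1-2\alpha}d^{-1}I$ with high probability. For $j>k_t$ it follows that
$$\Pi_{jj}=p_j^2v_j^\top(X^\top X)^{-1}v_j\le C\,d\,k^{2\alpha-1}k_t^{-2\alpha}.$$
By (2.4), we can choose $R_1,R_2,\dots$ in turn so that the right side is at most $\ell/(400d)$. On these $\mathcal F_t$-measurable events, every hidden label $j$ and every $\mathcal F_t$-measurable vector $x$ satisfy
$$\mathbb P\bigl(u_j^\top x>0.9\,\|x\|\sqrt{\ell/d}\ \big|\ \mathcal F_t\bigr)\le N^{-0.32}. \tag{A.20}$$
This bound also holds for $t=0$, by independence.

#### Bounding the softmax mass of hidden labels

For a fixed unit vector $x$, the number of $j>M$ with $u_j^\top x\ge0.96\sqrt{\ell/d}$ is binomial with mean at least $N^{0.53}$. Apply Chernoff's inequality on a $1/d$-net of the sphere with at most $(3d)^d$ points. With high probability,
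$$\#\bigl\{j>M:\ u_j^\top x\ge0.95\,\|x\|\sqrt{\ell/d}\bigr\}\ge\sqrt N\qquad\text{for every }x\in\mathbb R^d. \tag{A.21}$$
Hence any label with $u_j^\top x\le0.9\|x\|\sqrt{\ell/d}$ has $\pi_j(x)\le N^{-1/2}$, whatever the norm of $x$.

#### Simulating the method

The derivatives of the loss are
$$-\nabla\mathcal L(W)=\sum_ip_i\bigl(u_i-m(Wv_i)\bigr)v_i^\top,\qquad\nabla^2\mathcal L(W)=\sum_ip_i\,\mathrm{Cov}(Wv_i)\otimes v_iv_i^\top,$$
where $\mathrm{Cov}(x)$ is the covariance of $u_j$ when $j$ is drawn from $\pi(x)$. Number the rounds $0,\dots,T-1$. In the simulated run, we answer the queries of round $t$ after deleting the terms $i>M$ from both sums and deleting the labels hidden at time $t$ from the softmax. Noise is added as before.

If the queries of round $t$ are $\mathcal F_t$-measurable, then these answers are $\mathcal F_{t+1}$-measurable. By induction this holds in every round, and the simulated output is $\mathcal F_T$-measurable.

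Apply (A.20) to $x=Wv_i$, for every simulated query $W$, every $i\le M$, and every label hidden at that time. Apply it also to the output, with $t=T$. There are $O(N^{1/16}M^2)=o(N^{0.32})$ such choices, so with high probability none of the events in (A.20) occurs.

On this event, (A.21) shows that the deleted labels have softmax mass at most $MN^{-1/2}\le N^{-2/5}$. The deleted items have total frequency $O(N^{-\rho})$. Before noise is added, each simulated answer is therefore within $O(N^{-\rho})$ of the true answer in Euclidean norm.

Given the embeddings, couple the true and simulated runs one query at a time. The total variation distance between the two noisy answers is $O(N^{-\rho}/\tau)=O(N^{-\rho/2})$, and there are at most $TN^{\rho/4}$ queries. The two runs thus have the same output with high probability.

For $k_T<i\le M$, at least $\sqrt N$ other labels score at least as high as label $i$ on the input $\widehat Wv_i$. So item $i$ is not recovered, and $\pi_i(\widehat Wv_i)\le N^{-1/2}$. It follows that
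$$\mathcal L(\widehat W)\ge\frac\ell2\sum_{k_T<i\le M}p_i\gtrsim\kappa_T^{1-\alpha}\ell .$$

#### The exact gradient at zero

Add $\sum_{j\le M}u_j$ to $\mathcal F_1$. Then $\nabla\mathcal L(0)$ is $\mathcal F_1$-measurable, and no simulation is needed. The matrix $X$ gains a column of ones, and we only have to bound $\Pi_{jj}$ again.

The number $\Pi_{jj}^{1/2}$ is the maximum of $|p_jv_j^\top x+a|$ subject to $\sum_{i\le M}(p_iv_i^\top x+a)^2\le1$. The rows $M/2<i\le M$ give $|a|\le2M^{-1/2}+CM^{-\alpha}\|x\|$. The rows $4d<i\le8d$ give $c\,d^{-\alpha}\|x\|\le1+2\sqrt d\,|a|$. Since $M\ge d^7$, these inequalities imply $\|x\|\lesssim d^\alpha$ and $|a|\le1/d$. Hence
$$\Pi_{jj}^{1/2}\le C(d/j)^\alpha+1/d\le\tfrac1{20}\sqrt{\ell/d}\qquad(j>k_1),$$
provided $R_1$ is large. The conclusion follows from (A.20) and (A.21) as before. ∎

## B Technical lemmas

The first lemma bounds weighted sums uniformly over the weights.

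**Lemma 2.** *Let $K$ be an integer with $d\le K\le D$, and let $\bar x_1,\dots,\bar x_M\ge0$ be deterministic. With probability at least $1-3Me^{-K}$,*
$$\Bigl\|\sum_{i\le M}x_i(u_i-Wv_i/d)v_i^\top\Bigr\|_F\le C\Bigl(\sqrt K\max_i\bar x_i+\frac1{\sqrt K}\sum_i\bar x_i\Bigr)$$
*for all $0\le x_i\le\bar x_i$ and all $W$ with $\|W\|\le\sqrt{d\ell}$. The constant $C$ is absolute.*

*Proof.* Fix a set of at most $K$ indices, and let $U,V$ have the corresponding columns $u_i,v_i$. Let $X$ be diagonal with entries in $[0,1]$. By (A.1), $\|V\|\le4\sqrt{K/d}$ with probability at least $1-2e^{-2K}$. On this event,
$$\|WVXV^\top\|_F/d\le16K\sqrt\ell/d\le16\sqrt K .$$
Given $V$ and $X$, the variable $\|UXV^\top\|_F$ has mean at most $\|V\|_F\le4\sqrt K$. It is a Lipschitz function of $\sqrt d\,U$ with constant $\|V\|/\sqrt d\le4$. So it exceeds $12\sqrt K$ with probability at most $e^{-2K}$. By convexity, its supremum over $X$ is attained at one of the at most $2^K$ matrices with entries in $\{0,1\}$. A union bound shows that the supremum is at most $12\sqrt K$ with probability at least $1-e^{-K}$.

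Now sort the $\bar x_i$ in decreasing order and split them into consecutive blocks of size $K$. Each block contributes at most $28\sqrt K$ times its largest entry. The largest entry of each block after the first is at most the average of the preceding block. Summing over the blocks gives the claim. ∎

In the remaining lemmas, $F$ is a deterministic $d\times d$ matrix and $Z$ has i.i.d. $\mathcal N(0,1/d)$ entries.

**Lemma 3.** *Let $1\le k<d$. With probability at least $1-de^{-ck}$, for every $y>0$ the matrix $F+Z$ has at most $k+2d^2y^2/k$ singular values in $[0,y]$.*

*Proof.* Delete $k$ columns and call the resulting matrix $G'$. The span of any $d-k-1$ of its columns has codimension at least $k+1$. With the stated probability, each column therefore has squared distance at least $k/(2d)$ from the span of the others. The negative second moment identity [15, Lemma A.4] states that $\sum_js_j(G')^{-2}$ equals the sum of the inverse squares of these distances. This sum is at most $2d^2/k$, so $G'$ has at most $2d^2y^2/k$ singular values in $[0,y]$. Finally, $s_j(F+Z)\ge s_j(G')$ for $j\le d-k$. ∎

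The last lemma describes how a rank one term affects the update.

**Lemma 4.** *Let $u,v\sim\mathcal N(0,I/d)$ and $Z$ be independent. Fix $\beta\ge0$, $\lambda\in[0,1]$, $H\ge1$ and a vector $e$ with $\|e\|\le2$. Put*
$$G=F+Z+\beta uv^\top,\qquad Q=h_\lambda(G).$$
*There are absolute constants $c_*,c,C>0$ such that, for $d^{-1/2}\le x\le c_*$, the following hold with probability at least $1-Ce^{-dx^2}$.*

*(i) If $\beta\le1/10$, then $|e^\top Qv|\le Cx$.*

*(ii) $u^\top Qv\le C(\min\{\beta,1\}+x)$.*

*(iii) If $s_{\lceil d/4\rceil}(G)\le H$, then $u^\top Qv\ge c\min\{\beta,1\}/H-Cx$.*

*For fixed $H$ and large $d$, the following holds with probability at least $1-\exp(-d^{1/10})$.*

*(iv) If $s_{\lceil d/4\rceil}(G)\le H$ and $\|G\|\le d^{\log d}$, then $|e^\top Qv|\le Cd^{-1/32}$.*

*Proof.* Taking $c_*$ small, we may discard events of probability $e^{-cd}$. In particular, we may assume $\|u\|,\|v\|\le2$ and $\|Z\|\le3$.

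*Parts (i) and (ii).* Let $Y=Z+\beta uv^\top$. The joint density of $(u,v,Y)$ is proportional to
$$\exp\Bigl(-\frac d2\bigl(\|u\|^2+\|v\|^2+\|Y-\beta uv^\top\|_F^2\bigr)\Bigr).$$
Completing the square in $v$ and in $u$ gives
$$v=aY^\top u+\xi,\qquad u=a'Yv+\xi',\qquad a=\frac\beta{1+\beta^2\|u\|^2},\qquad a'=\frac\beta{1+\beta^2\|v\|^2}.$$
Given $(u,Y)$, the vector $\xi$ is centered Gaussian with covariance at most $I/d$. The same holds for $\xi'$ given $(v,Y)$.

If $\beta\le1/10$, then $\|Y\|\le4$ and $\beta\|Y\|\le2/5$. Substituting one identity into the other repeatedly, we obtain
$$e^\top Qv=\sum_{k\ge0}(aa')^k\Bigl(e^\top Q(Y^\top Y)^k\xi+a\,e^\top Q(Y^\top Y)^kY^\top\xi'\Bigr).$$
Since $Q$ is a function of $Y$, each inner product pairs $\xi$ or $\xi'$ with a function of $Y$. Outside an event of probability $4e^{-2(k+1)^2dx^2}$, the $k$-th term is at most $C(k+1)(2/5)^{2k}x$ in absolute value. Summing over $k$ proves (i).

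For (ii) with $\beta\le1/10$, write $u^\top Qv=a\,u^\top QY^\top u+u^\top Q\xi$ and condition on $(u,Y)$. For $\beta>1/10$, use $u^\top Qv\le4$.

*Part (iii).* Put $G_0=F+Z$, which is independent of $(u,v)$. Let $\Pi$ be the projection onto the span of the right singular vectors of $G_0$ with singular values in $[1/20,H]$. By Lemma 3 with $k=\lfloor d/8\rfloor$, we may assume that at most $d/4$ singular values of $G_0$ are below $1/20$. If $s_{\lceil d/4\rceil}(G)\le H$, then $s_{\lceil d/4\rceil+1}(G_0)\le H$, so $\Pi$ has rank at least $d/4$. It therefore suffices to condition on a value of $G_0$ for which $\Pi$ has rank at least $d/4$.

Let $S=(G_0^\top G_0+\lambda^2I)^{1/2}$ and $g=h_\lambda(G_0)^\top u$. On the range of $\Pi$, the singular values of $h_\lambda(G_0)$ are at least $1/21$. With probability at least $1-Ce^{-dx^2}$, we thus have
$$|g^\top v|\le Cx,\qquad\|\Pi g\|^2\|\Pi v\|^2-(g^\top\Pi v)^2\ge c. \tag{B.1}$$
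This settles the case $\beta=0$, so let $b=\min\{\beta,1\}>0$.

The function $\Phi(G)=\bigl\|\binom{G}{\lambda I}\bigr\|_*$ is convex, and $h_\lambda(G)$ is a subgradient of $\Phi$ at $G$. Hence
$$u^\top Qv\ge\frac{\Phi(G_0+buv^\top)-\Phi(G_0)}b. \tag{B.2}$$
Let $A=\Pi(gv^\top-vg^\top)\Pi$ and $O=e^{sA}$, where $0\le s\le1$. The matrix $O$ is orthogonal, so $\binom{G_0}{\lambda I}S^{-1}O$ has orthonormal columns. Testing the nuclear norm against this matrix gives
$$\Phi(G_0+buv^\top)\ge\operatorname{tr}(O^\top S)+b\,g^\top Ov .$$
The remainder $O-I-sA$ has rank at most two and norm at most $Cs^2$. Its row and column spaces lie in the range of $\Pi$, where $S$ has norm at most $2H$. Also $\operatorname{tr}(AS)=0$ and $\operatorname{tr}S=\Phi(G_0)$, while $g^\top Av$ is the second quantity in (B.1). So (B.1) and (B.2) give
$$u^\top Qv\ge-Cx+cs-CHs^2/b .$$
Taking $s$ to be a small absolute multiple of $b/H$ proves (iii).

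*Part (iv).* Condition on $G_0$ as in part (iii). By Lemma 3 with $k=\lceil d^{15/16}\rceil$, we may also assume that at most $4d^{15/16}$ singular values of $G_0$ are below $d^{-1/16}$. For $\zeta>0$, let $R_1=(G_0G_0^\top+\zeta^2I)^{-1}$ and $R_2=(G_0^\top G_0+\zeta^2I)^{-1}$. Define
$$n_1=\zeta u^\top R_1u,\quad n_2=\zeta v^\top R_2v,\quad r=u^\top G_0R_2v,\quad r_1=\zeta e^\top R_1u,\quad r_2=e^\top G_0R_2v .$$
The symmetric dilations of $G$ and $G_0$ differ by a matrix of rank two. The Woodbury identity for their resolvents at $\mathrm i\zeta$ gives
$$e^\top G(G^\top G+\zeta^2I)^{-1}v=\frac{\beta n_2r_1+(1+\beta r)r_2}\chi,\qquad\zeta v^\top(G^\top G+\zeta^2I)^{-1}v=\frac{n_2}\chi, \tag{B.3}$$
where $\chi=(1+\beta r)^2+\beta^2n_1n_2$.

Put $\zeta_0=d^{-1/8}$ and $\zeta_1=d^{1+\log d}$. Outside an event of probability $\exp(-cd^{1/5})$, the following bounds hold for all $\zeta\in[\zeta_0,2\zeta_1]$:
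$$|r|,|r_1|,|r_2|\le\frac{d^{-2/5}}\zeta,\qquad\frac{c\,d^{-1/4}}{H^2}\le\zeta n_1,\ \zeta n_2\le4,\qquad\zeta_0n_2(\zeta_0)\le Cd^{-1/16}. \tag{B.4}$$
For the first bound, use Gaussian tails on a net. The functions $\zeta r$, $\zeta r_1$ and $\zeta r_2$ are Lipschitz in $\log\zeta$ with an absolute constant. The second bound uses the $d/4$ singular values that are at most $H$. The third follows by splitting the singular values at $d^{-1/16}$.

By (B.4), $r^2\le n_1n_2$, so $\chi\ge(1+\beta r)^2+(\beta r)^2\ge1/2$. The first expression in (B.3) is therefore at most
$$\sqrt2\bigl(\sqrt{n_2/n_1}\,|r_1|+|r_2|\bigr)\le d^{-1/4}/\zeta$$
in absolute value, uniformly in $\beta$. We insert this bound into
$$e^\top Qv=\frac2\pi\int_0^\infty e^\top G\bigl(G^\top G+(\lambda^2+y^2)I\bigr)^{-1}v\,dy .$$
The range $\zeta_0\le y\le\zeta_1$ contributes $O(d^{-1/4}\log^2d)$. The range $y>\zeta_1$ contributes $O(\|G\|/\zeta_1)=O(1/d)$. For the range $y<\zeta_0$, note that every $s>0$ satisfies
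$$\frac2\pi\int_0^{\zeta_0}\frac{s\,dy}{s^2+\lambda^2+y^2}\le\frac2\pi\arctan\frac{\zeta_0}s\le\frac{\zeta_0}{\sqrt{s^2+\zeta_0^2}} .$$
By the Cauchy–Schwarz inequality, (B.3) and (B.4), this range contributes at most
$$2\bigl(\zeta_0^2\,v^\top(G^\top G+\zeta_0^2I)^{-1}v\bigr)^{1/2}\le2\bigl(2\zeta_0n_2(\zeta_0)\bigr)^{1/2}\le Cd^{-1/32}.$$
This proves (iv). ∎
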